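\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\e}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Reductions for Heavy-Tailed Statistics:\\ The $d^{3/4}$ Barrier for Median of Means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cherapanamjeri, Hopkins, Kathuria, Raghavendra and Tripuraneni gave a polynomial-time median-of-means estimator for the covariance of a heavy-tailed vector in $\R^d$. Its spectral error is $\tilde O(d^{3/4}/\sqrt n)$ at confidence $1-2^{-d}$, against $\tilde O(\sqrt{d/n})$ in exponential time. They suggested that efficient median-of-means estimators can do no better, and conjectured hardness of an associated testing problem, single-spike block mixtures. For polynomial sample sizes $n\gtrsim d^2$ we derive both statements from established average-case conjectures.
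\begin{itemize}
\item Under the hypergraphic planted clique conjecture, no polynomial-time function of $\Theta(d)$ bucket covariances has error $d^{3/4-\e}/\sqrt n$. This holds even for data that are Gaussian in all directions but one.
\item Under the tensor PCA conjecture, single-spike block mixtures are hard below the conjectured threshold.
\end{itemize}
We also show that the conjecture is false in its literal generality: lattice reduction solves the problem when the spike is exponentially close to $1$. Our lower bound does not cover estimators that inspect individual samples, and it is not tight for $n\ll d^2$.
\end{abstract}

\section{Introduction}

Median of means is the standard way to obtain Gaussian-style confidence from heavy-tailed data. One splits the sample into about $\log(1/\delta)$ buckets, averages within each, and takes a suitable median of the averages. For the mean in Euclidean norm, this gives the optimal rate in polynomial time \cite{Hop20}. For the covariance in spectral norm, it gives a nearly optimal rate \cite{MZ20}, but the median is not known to be efficiently computable.

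Cherapanamjeri et al.\ \cite{CHKRT20} compute an approximate median by sum of squares, losing a factor $d^{1/4}$. As evidence that this loss is inherent, they give a lower bound against low-degree polynomials for a related testing problem. This leaves a question.
\begin{quote}
\emph{Does every polynomial-time way of combining the buckets lose a factor $d^{1/4}$?}
\end{quote}
We show that the answer is yes, conditionally, once each bucket holds at least $d$ samples.

\paragraph{Why reductions?}
The evidence in \cite{CHKRT20} has two limitations. First, it concerns \emph{recognizing} a median. An estimator need not certify its output, and on their hard instance the answer $\Id$ is the right one. Second, low-degree bounds do not constrain all algorithms, and Theorem~\ref{thm:lll-intro} shows that for this problem the difference is real. A reduction to the estimation problem itself removes both limitations.

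\subsection{Results}

\paragraph{Assumptions.}
A test \emph{distinguishes} two sequences of distributions if both of its error probabilities tend to zero. We use two conjectures, one for each lower bound.

\begin{conjecture}[Hypergraphic planted clique \cite{ZX18,LZ20}]\label{conj:hpc}
Fix $\gamma\in(0,1/2)$. No polynomial-time test distinguishes a uniformly random $3$-uniform hypergraph on $2d$ vertices from the same hypergraph with a clique planted on $\lceil d^{1/2-\gamma}\rceil$ random vertices.
\end{conjecture}

\begin{conjecture}[Tensor PCA; see \cite{RM14,HSS15,KWB19}]\label{conj:tpca}
Fix $\gamma>0$. Let $W\in(\R^{2d})^{\otimes3}$ have independent $\cN(0,1)$ entries, and let $v$ be uniform on $\{\pm1/\sqrt{2d}\}^{2d}$. No polynomial-time test distinguishes $W$ from $W+d^{3/4-\gamma}v^{\otimes3}$.
\end{conjecture}

\subsubsection{Covariance estimation}

Following \cite{CHKRT20}, call a distribution \emph{nice} if its fourth and eighth moments are certifiably hypercontractive. A \emph{bucketed estimator} may discard samples of very large norm, and then sees only the empirical covariance of each bucket (Definition~\ref{def:bucketed}). In the informal statements below, $\Sigma$ has constant eigenvalues, the confidence is $1-2^{-d}$, and there are $\Theta(d)$ buckets.

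\begin{theorem}[\cite{CHKRT20}]
A polynomial-time bucketed estimator achieves $\|\hat\Sigma-\Sigma\|\le\tilde O(d^{3/4}/\sqrt n)$ on all nice distributions.
\end{theorem}

Without the time limit, the error $\tilde O(\sqrt{d/n})$ is achievable \cite{MZ20}. Our main result says that the exponent $3/4$ is the right one for efficient bucketed estimators.

\begin{theorem}[Main theorem, informal; see Theorem~\ref{thm:main}]
Assume Conjecture~\ref{conj:hpc}, and let $d^2\lesssim n\le d^{O(1)}$. For every $\e>0$, no polynomial-time bucketed estimator achieves $\|\hat\Sigma-\Sigma\|\le d^{3/4-\e}/\sqrt n$ on all nice distributions.
\end{theorem}

The formal statement allows any number $k\ge d$ of buckets of size at least $d$. The bound is then multiplied by $\sqrt{d/k}$.

\subsubsection{Single-spike block mixtures}

\begin{definition}[\cite{CHKRT20}]
The input consists of $d$ blocks of $m$ vectors in $\R^d$, and $0<\lambda<1$ is a parameter. Under \textsc{null}, all vectors are independent $\cN(0,\Id)$. Under \textsc{planted}, we first draw $x\in\{\pm1/\sqrt d\}^d$ and $s\in\{\pm1\}^d$ uniformly. The vectors in block $i$ are then independent $\cN(0,\Id+s_i\lambda xx^\top)$.
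\end{definition}

Put $n=md$. The problem is easy for $\lambda\ge\tilde\Omega(d^{3/4}/\sqrt n)$, and \cite{CHKRT20} conjectures that it is hard for $\lambda\le d^{3/4-\Omega(1)}/\sqrt n$.

\begin{theorem}[See Theorem~\ref{thm:ssbm}]\label{thm:ssbm-intro}
Assume Conjecture~\ref{conj:tpca}, and fix $\e>0$. If $m\le d^{O(1)}$ and $\lambda\le d^{1/4-\e}/\sqrt{m+d}$, then no polynomial-time test distinguishes \textsc{null} from \textsc{planted}. In particular, the conjecture of \cite{CHKRT20} holds for $d\le m\le d^{O(1)}$.
\end{theorem}

Some restriction on the parameters is necessary. For $m\le d^{1/2-\Omega(1)}$ the conjecture asserts hardness for every $\lambda<1$, and this fails.

\begin{theorem}\label{thm:lll-intro}
If $1-\lambda\le2^{-3d^2}$, then for every $m\ge1$ a polynomial-time test distinguishes \textsc{null} from \textsc{planted}.
\end{theorem}

\subsubsection{What is not proved}

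These results fall short of the general question raised in \cite{CHKRT20}, which asks for the best rate of an \emph{arbitrary} polynomial-time estimator. They concern the barrier for the median-of-means framework only. For buckets of size $m\ll d$, both lower bounds stay at $d^{-1/4-\e}$ and do not reach $d^{1/4}/\sqrt m$.

\subsection{Techniques}

\paragraph{Turning a mean into a covariance.}
Both source problems yield Gaussian matrices $T=M+W$ with the signal in the mean. We need samples with the signal in the covariance. Let $Y$ be a $d\times m$ Gaussian matrix of our own and consider $Y+\beta TY$. Given $Y$, we know the covariance of the noise $\beta WY$, so we can complete it to white noise. The result has independent Gaussian columns whose covariance depends on $M$. This is possible for $|\beta|\lesssim1/\sqrt{m+d}$, which is the source of the condition $m\ge d$.

The covariance also contains a term quadratic in $M$, which has the same sign in every block. For block mixtures we cancel this term exactly, by applying the map twice with coefficients of opposite signs.

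\paragraph{Making the hidden direction matter.}
To defeat an estimator, the planted instance must have a correct answer different from $\Id$. A planted hyperclique affects about $\sqrt d$ slices of the adjacency tensor. We mix the slices with a sparse, centered random matrix. Afterwards most buckets have variance slightly \emph{below} $1$ in a hidden direction. A small fraction have larger variance, and these cancel the deficit on average.

\paragraph{Explaining the high buckets by heavy tails.}
Gaussian data would almost never produce the high buckets. However, a bucket's covariance does not reveal how its variance in the hidden direction is shared among its samples. A bucket of slightly inflated Gaussians has exactly the same covariance law as a bucket with one large outlier. A nice distribution can produce such an outlier with inverse-polynomial probability. An estimator with failure probability $2^{-d}$ must therefore tolerate $d/\log^2d$ high buckets. So it must report the deficit, and this detects the clique.

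\subsection{Related Work}

\paragraph{Heavy-tailed and robust covariance estimation.}
Statistically optimal estimators appear in \cite{MZ20,AZ22,OR24}. For adversarial corruptions there are statistical query lower bounds \cite{DKS17} and sum-of-squares algorithms \cite{DHPT25}. Whether moment bounds can be exploited without certificates is studied in \cite{HL19,HT26}. Explaining rare data by a change of measure is a standard lower-bound method for heavy tails, as in \cite{Cat12}.

\paragraph{Average-case reductions.}
Our reductions use known tools. The conversion of bits to Gaussians is from \cite{MW15,BBH18}, and Gaussian cloning is from \cite{BBH18}. Multiplying by a design matrix and completing the noise is the Bernoulli rotation method of Brennan and Bresler \cite{BB20}. They also use unbalanced designs to create outliers in robust sparse mean estimation. Reductions between spiked mean and spiked covariance models, for a single matrix, appear in \cite{BB19,BH25}. The additions here are the exact treatment of spikes of both signs and the passage from bucket covariances to a nice heavy-tailed distribution.

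\paragraph{Lattice algorithms.}
Theorem~\ref{thm:lll-intro} is an application of the Lagarias--Odlyzko method, with Frieze's analysis \cite{Fri86}. That this method can beat low-degree bounds in nearly noiseless problems was shown in \cite{ZSWB22}.

\section{Preliminaries}

Logarithms are natural, $\|\cdot\|$ is the Euclidean or spectral norm, and asymptotics are as $d\to\infty$. As is usual for such reductions, algorithms may do real arithmetic and sample Gaussians. For a matrix $M$, let $\cG(M)$ be the law of $M+W$, where $W$ has independent $\cN(0,1)$ entries. Two laws are \emph{$\delta$-close} if their total variation distance is at most $\delta$.

\subsection{Nice distributions}

A centered random vector $X$ is \emph{$L$-nice} if, for $j=2$ and $j=4$, the polynomial
\[
L^{j/2}\,(\E\ip{X,u}^2)^j-\E\ip{X,u}^{2j}
\]
is a sum of squares in $u$.

\begin{fact}\label{fact:nice}
There is an absolute constant $L_0$ with the following property. Let $x$ be a fixed vector and $g$ a centered Gaussian vector. Let $\xi$ be an independent symmetric variable with $\E\xi^2\ge1/2$ and $\E\xi^8\le2000$. Then $X=\xi x+g$ is $L_0$-nice.
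\end{fact}

\begin{proof}
Put $A=\ip{x,u}^2$ and $B=\E\ip{g,u}^2$. Both are sums of squares. For $j\le4$, the moment $\E\ip{X,u}^{2j}$ is a combination of the products $A^iB^{j-i}$ with bounded coefficients. In $(\E\ip{X,u}^2)^j=(\E\xi^2\cdot A+B)^j$, each of these products has coefficient at least $2^{-j}$. Compare the coefficients.
\end{proof}

Let $\cP_d$ be the class of $L_0$-nice distributions on $\R^d$ with covariance between $\frac12\Id$ and $2\Id$. It contains $\cN(0,\Id)$.

\subsection{Probability}

\begin{fact}\label{fact:basic}
The following hold.
\begin{enumerate}
\item If $z\sim\cN(\nu,\Id)$, $\|R\|\le1$, and $g$ is an independent standard Gaussian vector, then $Rz+(\Id-RR^\top)^{1/2}g\sim\cN(R\nu,\Id)$.
\item If $T\sim\cG(M)$ and $Z\sim\cG(0)$ are independent, then the two matrices $(T\pm Z)/\sqrt2$ are independent with law $\cG(M/\sqrt2)$.
\item For laws $P,Q$ and an event $E$, we have $Q(E)\log(1/P(E))\le\KL(Q\|P)+\log2$.
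\item For $a,b\in[1/2,2]$, we have $\KL(\cN(0,a)\,\|\,\cN(0,b))=O((a-b)^2)$.
\end{enumerate}
\end{fact}

Items 1, 2 and 4 are direct computations, and item 3 follows from data processing. We also use two standard inequalities. A $d\times m$ standard Gaussian matrix has norm at most $\sqrt d+\sqrt m+u$, except with probability $e^{-u^2/2}$ \cite{DS01}. The second is the matrix Bernstein inequality.

\begin{fact}[{\cite[Theorem 1.6]{Tro12}}]\label{fact:bernstein}
Let $Z_j$ be independent centered $k\times d$ matrices with $\|Z_j\|\le1$. Suppose that $\sum_j\E Z_jZ_j^\top$ and $\sum_j\E Z_j^\top Z_j$ have norm at most $V$. Then
\[
\Pr\Big[\Big\|\sum_jZ_j\Big\|\ge u\Big]\le(k+d)\exp\Big(-\frac{u^2/2}{V+u/3}\Big).
\]
\end{fact}

\section{From Gaussian Matrices to Gaussian Samples}

Both reductions use the following map. Fix $d$ and $m$, and put $\ell=4\sqrt{m+d}$. For $T\in\R^{d\times d}$, $Y\in\R^{d\times m}$ and $|\beta|\le1/\ell$, define
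\[
\Phi_\beta(T,Y)=\frac1{\sqrt2}\Big(Y+\beta TY+G\,(\Id-\beta^2Y^\top Y)^{1/2}\Big),
\]
where $G$ is a fresh $d\times m$ standard Gaussian matrix. If $\|Y\|>\ell$, the output is $0$ instead.

\begin{lemma}\label{lem:channel}
Let $T\sim\cG(M)$ with $M$ symmetric. Let $Y$ be independent of $T$, with independent $\cN(0,\Sigma)$ columns, where $\Sigma\preceq2\Id$. Then $\Phi_\beta(T,Y)$ is $e^{-d/2}$-close to a matrix whose columns are independent centered Gaussians with covariance
\[
\tfrac12\big((\Id+\beta M)\,\Sigma\,(\Id+\beta M)+\Id\big).
\]
\end{lemma}

\begin{proof}
Except with probability $e^{-d/2}$, we have $\|Y\|\le\sqrt2\,(2\sqrt d+\sqrt m)\le\ell$. Condition on such a $Y$ and write $T=M+W$. The rows of $\beta WY+G(\Id-\beta^2Y^\top Y)^{1/2}$ are independent centered Gaussians with covariance $\beta^2Y^\top Y+(\Id-\beta^2Y^\top Y)=\Id$. Hence the output is $e^{-d/2}$-close to $((\Id+\beta M)Y+G')/\sqrt2$, where $G'$ is standard Gaussian and independent of $Y$. This matrix has the stated law.
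\end{proof}

\section{Covariance Estimation}

\begin{definition}\label{def:bucketed}
A \emph{$(k,m)$-bucketed estimator} splits $n=km$ samples into buckets $B_1,\dots,B_k$ of size $m$. It outputs a possibly randomized function of the matrices
\[
Z_i=\frac1m\sum_{j\in B_i}X_jX_j^\top\,\mathbf 1[\|X_j\|\le\alpha],\qquad i\le k.
\]
Here $\alpha$ is a fixed threshold with $10d+d^{1/4}\sqrt m\le\alpha^2\le\infty$.
\end{definition}

At confidence $1-2^{-d}$ on $\cP_d$, the estimator of \cite{CHKRT20} has $k=\Theta(d)$ and $\alpha^2=\Theta(d^{3/4}\sqrt m)$. So it is bucketed whenever $m\ge d$. In this section we prove the following theorem.

\begin{theorem}\label{thm:main}
Assume Conjecture~\ref{conj:hpc}, and fix $\e\in(0,1/2)$ and $C>0$. Let $k\ge d$ and $m\ge1$ satisfy $km\le d^C$, and put
\[
r=\frac dk\cdot\frac{d^{1/4-\e}}{\sqrt{m+d}}.
\]
No polynomial-time $(k,m)$-bucketed estimator satisfies, for all large $d$ and all $P\in\cP_d$,
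\[
\Pr_{P^n}\big[\|\hat\Sigma-\Cov(P)\|>r\big]\le2^{-d}.
\]
\end{theorem}

For $m\ge d$, we have $r=\Theta\big(\sqrt{d/k}\cdot d^{3/4-\e}/\sqrt n\big)$.

\paragraph{Setup.}
Put $\gamma=\e/2$, and let $K=\lceil d^{1/2-\gamma}\rceil$ be the clique size. Define
\[
\eta=\frac d{k\log^2d},\quad\rho=\frac\eta K,\quad\Lambda=\sqrt{8k\rho\log k},\quad\mu=\frac1{6\sqrt{\log d}},\quad\tau=\frac\mu{\sqrt2\,\ell\Lambda},\quad h=\tau K.
\]
Since $\log k=\Theta(\log d)$, we have
\begin{equation}\label{eq:h}
h=\Theta\Big(\frac{K^{3/2}}{\sqrt{d(m+d)}}\Big)=\Theta\Big(\frac{d^{1/4-3\gamma/2}}{\sqrt{m+d}}\Big).
\end{equation}
In particular, $h=O(d^{-1/4})$ and $r=o(\eta h)$.

Split the $2d$ vertices into two halves $V_1,V_2$, and index the coordinates of $\R^d$ by $V_2$. For a clique $S$, let $K_j=|S\cap V_j|$. Call $S$ \emph{balanced} if $K_1,K_2\ge K/3$. A random $S$ is balanced with probability $1-o(1)$.

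Fix a balanced $S$, and let $w$ be the indicator vector of $S\cap V_2$. Put
\[
J=ww^\top-\mathrm{diag}(w),\qquad x=w/\sqrt{K_2},\qquad\bar c=\rho K_1\in[\eta/3,\eta].
\]
Let $U$ be the space of vectors supported on $S\cap V_2$ and orthogonal to $x$. The matrix $J$ has eigenvalue $K_2-1$ on $x$, eigenvalue $-1$ on $U$, and eigenvalue $0$ elsewhere. For an integer $c\ge0$, define
\[
\Sigma_c=\tfrac12\big((\Id+\tau(c-\bar c)J)^2+\Id\big).
\]
Its eigenvalues are
\[
\sigma_c^2=\tfrac12\big(1+\tau(c-\bar c)(K_2-1)\big)^2+\tfrac12\ \text{ on }x,\qquad\omega_c^2=\tfrac12\big(1-\tau(c-\bar c)\big)^2+\tfrac12\ \text{ on }U,
\]
and $1$ elsewhere. For $0\le c\le\log d$ and large $d$, they all lie in $[1/2,2]$, and
\begin{equation}\label{eq:eigs}
0\le\sigma_c^2-\sigma_0^2\le2hc,\qquad|\omega_c^2-\omega_0^2|\le2\tau c,\qquad1-\sigma_0^2\ge\eta h/15.
\end{equation}
The last bound holds because $1-\sigma_0^2=y-y^2/2$, where $y=\tau\bar c(K_2-1)$ satisfies $\eta h/12\le y=o(1)$.

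Let $\pi$ be the law of $\min\{c,\lfloor\log d\rfloor\}$ for $c\sim\mathrm{Bin}(K_1,\rho)$. Then $1-\pi_0\le\eta$ and $\E_\pi c^2\le2\eta$. Finally, let $\mathcal D_S$ be the following law of $k$ matrices $Y_i\in\R^{d\times m}$. Draw $c_1,\dots,c_k$ independently from $\pi$, and give $Y_i$ independent $\cN(0,\Sigma_{c_i})$ columns.

The proof rests on two lemmas. The first produces $\mathcal D_S$ from a hypergraph.

\begin{lemma}\label{lem:reduction}
A randomized polynomial-time map takes a hypergraph to matrices $Y_1,\dots,Y_k$, with the following guarantees. On a uniformly random hypergraph, the output is $o(1)$-close to independent standard Gaussian matrices. If a balanced clique $S$ is planted, the output is $o(1)$-close to $\mathcal D_S$.
\end{lemma}

The second says that a bucketed estimator must treat $\mathcal D_S$ as a plausible sample from a nice distribution.

\begin{lemma}\label{lem:explain}
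For each balanced $S$, there are $P\in\cP_d$ and a law $Q$ on $n$ samples such that:
\begin{enumerate}
\item $\|\Cov(P)-\Id\|\ge\eta h/20$;
\item $\KL(Q\|P^n)=O(d/\log d)$;
\item under $Q$, the untruncated bucket covariances have the same joint law as $(\frac1mY_iY_i^\top)_{i\le k}$ has under $\mathcal D_S$;
\item under $Q$, with probability $1-o(1)$, every sample has squared norm at most $10d+d^{1/4}\sqrt m$.
\end{enumerate}
\end{lemma}

All error terms in these lemmas are uniform in $S$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that such an estimator exists. Given a hypergraph, apply Lemma~\ref{lem:reduction} and run the estimator on $Z_i=\frac1mY_iY_i^\top$. Report a clique if and only if $\|\hat\Sigma-\Id\|>r$.

Suppose first that there is no clique. With probability $1-o(1)$, a sample of size $n$ from $\cN(0,\Id)$ has no vector of squared norm above $10d$. So the input is $o(1)$-close to what the estimator sees on $\cN(0,\Id)\in\cP_d$, and the test errs with probability $o(1)$.

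Now suppose that a balanced $S$ is planted, and take $P,Q$ from Lemma~\ref{lem:explain}. By items 3 and 4, the input is $o(1)$-close to what the estimator sees on a draw from $Q$. Let $E$ be the event $\|\hat\Sigma-\Cov(P)\|>r$. It has probability at most $2^{-d}$ under $P^n$. Item 2 and Fact~\ref{fact:basic}(3) give
\[
Q(E)\le\frac{O(d/\log d)+\log2}{d\log2}=o(1).
\]
Outside $E$, item 1 gives $\|\hat\Sigma-\Id\|\ge\eta h/20-r>r$. So the test again errs with probability $o(1)$. This contradicts Conjecture~\ref{conj:hpc}.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:reduction}}

\paragraph{Step 1: Gaussian slices.}
Let $\phi$ be the standard normal density. Let $q_1$ be the density of $\cN(\mu,1)$ conditioned to be at most $(\log2)/\mu$. Since $6\log2>4$, the excluded event has probability at most $d^{-8}$ for large $d$. On the remaining event, the likelihood ratio of $\cN(\mu,1)$ to $\cN(0,1)$ is at most $2e^{-\mu^2/2}\le2(1-d^{-8})$. Hence $q_1\le2\phi$, and $q_0=2\phi-q_1$ is a density. Both $q_0$ and $q_1$ can be sampled by rejection.

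For each $l\in V_1$ and each pair $a<b$ in $V_2$, draw $z\sim q_1$ if $\{l,a,b\}$ is a hyperedge, and $z\sim q_0$ otherwise. A random triple then gives exactly $\cN(0,1)$. A triple inside the clique gives a variable $d^{-8}$-close to $\cN(\mu,1)$. With a fresh $z'\sim\cN(0,1)$, set
\[
T_l[a,b]=(z+z')/\sqrt2,\qquad T_l[b,a]=(z-z')/\sqrt2.
\]
Fill the diagonal of $T_l$ with fresh standard Gaussians. Up to total variation $d^{-5}$, the matrices $T_l$ are independent with laws $\cG\big(\frac\mu{\sqrt2}\mathbf 1[l\in S]\,J\big)$. If there is no clique, they are independent with law $\cG(0)$.

\paragraph{Step 2: mixing the slices.}
Draw $F\in\{0,1\}^{k\times d}$ with independent Bernoulli$(\rho)$ entries and with columns indexed by $V_1$. Put $R=(F-\E F)/\Lambda$. We have $k\rho=d/(K\log^2d)\gg\log k$, so $\Lambda/3\le k\rho$. Fact~\ref{fact:bernstein} with $V=k\rho$ then gives $\Pr[\|R\|>1]\le2/k$. In that event, output anything.

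Otherwise, for each position $(a,b)$, apply Fact~\ref{fact:basic}(1) to the vector $(T_l[a,b])_{l\in V_1}$. Given $F$, this yields independent matrices $T_1',\dots,T_k'$ with
\[
T_i'\sim\cG\Big(\frac\mu{\sqrt2\,\Lambda}(c_i-\bar c)J\Big),\qquad c_i=\sum_{l\in S\cap V_1}F_{il}.
\]
If there is no clique, the means are zero. Over the choice of $F$, the $c_i$ are independent $\mathrm{Bin}(K_1,\rho)$ variables.

\paragraph{Step 3: samples.}
Output $Y_i=\Phi_{1/\ell}(T_i',G_i)$, where the $G_i$ are fresh standard Gaussian matrices. By Lemma~\ref{lem:channel}, up to total variation $ke^{-d/2}$, the columns of $Y_i$ are independent $\cN(0,\Sigma_{c_i})$. If there is no clique, they are independent $\cN(0,\Id)$.

Finally, $\Pr[c_i\ge j]\le\bar c^{\,j}\le(\log d)^{-2j}$. So with probability $1-o(1)$, every $c_i$ is at most $\lfloor\log d\rfloor$. Summing the errors proves the lemma. \qed

\subsection{Proof of Lemma~\ref{lem:explain}}

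We first show that a single outlier can imitate an inflated variance. This is the self-decomposability of the Gamma distribution.

\begin{lemma}\label{lem:outlier}
For $0<a\le b\le2$, there is a variable $H\ge0$ such that the independent sum $a\chi^2_{m-1}+H$ has the law of $b\chi_m^2$. Moreover, for all $u\ge0$,
\[
\E H\le2m,\qquad\E H^4\le1680\,m^4,\qquad\Pr[H>2m(b-a)+8u]\le\sqrt2\,e^{-u}.
\]
\end{lemma}

\begin{proof}
The Laplace transform of $H$ must be
\[
(1+2bt)^{-1/2}\Big(\frac{1+2at}{1+2bt}\Big)^{(m-1)/2}.
\]
The first factor is the transform of $b\chi_1^2$. For the second factor, use the identity
\[
\log\frac{1+2at}{1+2bt}=\int_0^\infty(e^{-tz}-1)\,\frac{e^{-z/(2b)}-e^{-z/(2a)}}z\,dz.
\]
The weight in this integral is nonnegative and integrable. So the second factor is the transform of a compound Poisson variable, and $H$ exists.

The moment bounds hold because $H$ is stochastically dominated by $2\chi_m^2$, and $\E(\chi_m^2)^4\le105m^4$. For the tail, independence gives
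\[
\E e^{H/8}=(1-b/4)^{-1/2}\Big(1+\frac{b-a}{4-b}\Big)^{(m-1)/2}\le\sqrt2\,e^{m(b-a)/4}.
\]
Now apply Markov's inequality.
\end{proof}

For $1\le c\le\log d$, let $H_c$ be this variable with $a=\sigma_0^2$ and $b=\sigma_c^2$. Let $\nu_c$ be the law of $\pm\sqrt{H_c}$ with a random sign, and let $\nu_0=\cN(0,\sigma_0^2)$. For $c\ge0$, let $\Gamma_c$ be the centered Gaussian law on $x^\perp$ whose covariance is the restriction of $\Sigma_c$.

\paragraph{The distribution $P$.}
Put $p=n^{-4}$. Draw a label, equal to $0$ with probability $1-p$ and to $c\ge1$ with probability $p\pi_c/(1-\pi_0)$. Output $\xi x+g$, where $\xi\sim\nu_{\text{label}}$ and $g\sim\Gamma_0$ are independent.

By Lemma~\ref{lem:outlier}, $\E\xi^8\le105+1680\,pm^4\le2000$ and $\E\xi^2=\sigma_0^2+O(n^{-3})$. Since $\sigma_0^2=1-o(1)$, Fact~\ref{fact:nice} gives $P\in\cP_d$. By \eqref{eq:h}, we have $\eta h\ge n^{-2}$ for large $d$. So \eqref{eq:eigs} gives $1-\E\xi^2\ge\eta h/20$, which is item 1.

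\paragraph{The law $Q$.}
The buckets are independent. For each bucket, draw $c\sim\pi$. If $c=0$, give all $m$ samples the label $0$. Otherwise, give one uniformly random sample the label $c$, and the others the label $0$. Sample $j$ is $\xi_jx+g_j$, where $\xi_j\sim\nu_{\text{label of }j}$ and $g_j\sim\Gamma_c$ are all independent.

\paragraph{Item 2.}
By data processing, it suffices to bound the divergence between the joint laws of labels and samples. Consider one bucket.

The all-zero labeling has probability $\pi_0$ under $Q$ and $(1-p)^m$ under $P^m$. A labeling with $c\ge1$ in one given position has probability $\pi_c/m$ under $Q$. Under $P^m$, it has probability at least $p(1-p)^m\pi_c$. So the labels contribute at most
\[
m\log\frac1{1-p}+(1-\pi_0)\log\frac1p\le2mp+4\eta\log n.
\]
Given the labels, the two laws differ only in the variance on $U$. By Fact~\ref{fact:basic}(4), \eqref{eq:eigs} and \eqref{eq:h}, this contributes at most
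\[
O(mK\tau^2)\,\E_\pi c^2=O(\eta\,mh^2/K)=O(\eta K^2/d)=O(\eta).
\]
Summing over the $k$ buckets gives $2np+O(k\eta\log n)=O(d/\log d)$.

\paragraph{Item 3.}
Condition on $c$, and write the bucket as a $d\times m$ matrix $X=x\xi^\top+G$. The columns of $G$ are independent with law $\Gamma_c$, and $G$ is independent of $\xi\in\R^m$. For every orthogonal $m\times m$ matrix $O$, the matrix $GO$ has the same law as $G$, and $(XO)(XO)^\top=XX^\top$. Hence the law of $XX^\top$ depends on $\xi$ only through $\|\xi\|^2$.

By Lemma~\ref{lem:outlier}, $\|\xi\|^2\sim\sigma_c^2\chi_m^2$. A matrix with independent $\cN(0,\Sigma_c)$ columns has the same decomposition, with the same laws of $G$ and $\|\xi\|^2$. This proves item 3.

\paragraph{Item 4.}
The Gaussian part of each sample has squared norm stochastically dominated by $2\chi_d^2$. So with probability $1-o(1)$, all $n$ of these are at most $8d$. There are at most $k$ outliers. Apply Lemma~\ref{lem:outlier} with $u=2\log k$, together with \eqref{eq:eigs}. With probability $1-O(1/k)$, every outlier has
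\[
\xi_j^2\le4mh\log d+16\log k\le d^{1/4}\sqrt m+2d,
\]
where the last step uses \eqref{eq:h}. This completes the proof. \qed

\section{Single-Spike Block Mixtures}

\subsection{Reduction from tensor PCA}

\begin{theorem}\label{thm:ssbm}
Let $0<\theta\le8d$ and $0<\lambda\le\theta/(32\sqrt{d(m+d)})$. There is a randomized map, computable in time $\mathrm{poly}(d,m)$, with the following guarantees. In the notation of Conjecture~\ref{conj:tpca}, it takes $W$ to \textsc{null} and $W+\theta v^{\otimes3}$ to \textsc{planted}. In each case the total variation error is at most $2de^{-d/2}$.
\end{theorem}

Theorem~\ref{thm:ssbm-intro} follows by taking $\theta=d^{3/4-\e/2}$. The proof needs one identity, which cancels the quadratic term in Lemma~\ref{lem:channel}.

\begin{lemma}\label{lem:cancel}
Let $0\le b_0\le1/2$ and $0\le\lambda\le b_0/2$. There are $a,b\in[-b_0,b_0]$ such that, for both $s=1$ and $s=-1$,
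\[
\tfrac12\Big((1+sb)^2\big(1+sa+\tfrac{a^2}2\big)+1\Big)=1+s\lambda.
\]
\end{lemma}

\begin{proof}
Since $s^2=1$, the left side equals
\[
1+\tfrac12\Big(b^2+2ab+\tfrac12a^2(1+b^2)\Big)+\tfrac s2\Big(a(1+b^2)+2b+a^2b\Big).
\]
For $b\in[0,b_0]$, take $a=-\kappa b$ with
\[
\kappa=\frac{2-\sqrt{2-2b^2}}{1+b^2}\in(0,1).
\]
This $\kappa$ solves $1-2\kappa+\frac12\kappa^2(1+b^2)=0$, so the first bracket vanishes. The coefficient of $s$ becomes $\frac b2\big(\sqrt{2-2b^2}+\kappa^2b^2\big)$. It is continuous in $b$, vanishes at $b=0$, and is at least $b_0/2$ at $b=b_0$. So it takes the value $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ssbm}]
For $i\le d$, let $T_i$ be the $i$th slice of the tensor, restricted to the last $d$ rows and columns. In the planted case, put $s_i=\sqrt{2d}\,v_i$ and $x=\sqrt2\,(v_{d+1},\dots,v_{2d})$. Then $s$ and $x$ are independent and uniform, as required. Given $s$ and $x$, the slices are independent and
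\[
T_i\sim\cG\Big(\frac{\theta s_i}{2\sqrt{2d}}\,xx^\top\Big).
\]
By Fact~\ref{fact:basic}(2), we can split $T_i$ into two independent matrices $T_i^{(1)},T_i^{(2)}$ with law $\cG(\vartheta s_ixx^\top)$, where $\vartheta=\theta/(4\sqrt d)$.

Put $b_0=\vartheta/\ell$. The hypotheses give $b_0\le1/2$ and $\lambda\le b_0/2$. Take $a,b$ from Lemma~\ref{lem:cancel}; they can be found by bisection. With a fresh standard Gaussian matrix $G_i$, output as block $i$
\[
Y_i=\Phi_{b/\vartheta}\Big(T_i^{(2)},\ \Phi_{a/\vartheta}\big(T_i^{(1)},G_i\big)\Big).
\]
By Lemma~\ref{lem:channel}, the inner matrix has column covariance $\Id+(s_ia+a^2/2)xx^\top\preceq2\Id$. Apply that lemma again, together with Lemma~\ref{lem:cancel}. The columns of $Y_i$ are then independent $\cN(0,\Id+s_i\lambda xx^\top)$. In the null case, both steps preserve the covariance $\Id$. Each of the $2d$ applications of $\Phi$ costs $e^{-d/2}$ in total variation.
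\end{proof}

\subsection{Proof of Theorem~\ref{thm:lll-intro}}

The LLL algorithm \cite{LLL82} takes a basis of an integer lattice of rank $d$. In polynomial time, it returns a nonzero lattice vector at most $2^{(d-1)/2}$ times as long as the shortest one.

Put $D=2^{d^2}$ and $B=2^{d/2+1}d$. For each block, let $y$ be its first vector, and let $\tilde y$ be $Dy$ rounded to the nearest point of $\mathbb Z^d$. Run LLL on the lattice
\[
\{(z,\ip{z,\tilde y}):z\in\mathbb Z^d\}.
\]
Report \textsc{planted} if some block yields a vector of length at most $B$.

Under \textsc{planted}, some block has $s_i=-1$, except with probability $2^{-d}$. In the first such block, $\ip{x,y}$ is a centered Gaussian with variance $1-\lambda\le2^{-3d^2}$. Put $z=\sqrt d\,x\in\{\pm1\}^d$. With probability $1-o(1)$,
\[
|\ip{z,\tilde y}|\le D\sqrt d\,|\ip{x,y}|+d/2\le d.
\]
So the lattice has a nonzero vector of length at most $2d$, and LLL returns one of length at most $B$.

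Under \textsc{null}, a nonzero lattice vector of length at most $B$ gives a nonzero $z\in\mathbb Z^d$ with $\|z\|\le B$ and $|\ip{z,y}|\le Bd/D$. For a fixed $z$, the variable $\ip{z,y}$ is Gaussian with variance at least $1$. So this event has probability at most $Bd/D$. A union bound over $z$ and over the $d$ blocks gives
\[
d\,(2B+1)^d\,Bd/D=2^{-d^2/2+O(d\log d)}=o(1).\qquad\qed
\]

\end{document}
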